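\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\mydeg}{\mathfrak{D}}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\Uout}{U_{\mathrm{out}}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A factorization proof of the degree formula for rotating solutions of planar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

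\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gidoni's formula, which splits Brouwer's degree of the displacement map of a planar system into degrees labelled by the number of rotations. We show that, on the boundary of the domain, the displacement is homotopic to a product of complex-valued maps, one for each term of the formula. The associated twist theorem follows from the same homotopy.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{Gid}, for arbitrary bounded open sets and arbitrary polar-like coordinates.

Periodic solutions of a $T$-periodic planar system correspond to zeros of the displacement $f_T(x)=\phi_T(x)-x$, where $\phi_T$ is the Poincar\'e map. Brouwer's degree counts these zeros, but ignores how often the solutions turn around the origin. To keep this information one can work with the displacement $F_T$ in polar coordinates. This is classical in proofs of the Poincar\'e--Birkhoff Theorem \cite{BroNeu}, and is an instance of Nielsen's sorting of fixed points by lifts \cite{Jiang}. Gidoni and Margheri \cite{GidMar} used a degree built from $F_T$ to count periodic solutions of asymptotically linear Hamiltonian systems. Gidoni \cite{Gid} extended it to a family of degrees $\mydeg(F_T,U,\nu_k)$, where $U$ is a bounded open set and $k\in\Z$ is a number of rotations. His main theorem says that their sum is $\deg(f_T,U,0)-1$ if $U$ contains the origin, and $\deg(f_T,U,0)$ otherwise.

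Some related cases had been treated separately. For linear Hamiltonian systems the degrees $\mydeg$ are computed explicitly in \cite{GidMar}. When no boundary point has integer rotation, $\deg(f_T,U,0)$ is given by the Poincar\'e--Bohl Theorem, see \cite[Theorem~2.1]{CagGid}. At an isolated fixed point of a homeomorphism, Le~Calvez and Le~Roux related the fixed-point index to the indices of local isotopies, see \cite[Section~2.3]{Yan}. The only proof of the general formula known to us is the one in \cite{Gid}. It builds a constrained extension of $F_T$ to the interior, removes a disk around the origin, perturbs the map by Sard's Lemma and lifts it again. It then compares the two counts at each fixed point, using the commutativity of the fixed-point index and the formula for the degree of a composition.

Our proof needs none of these steps. We regard the polar displacement as a complex-valued function $F$ and show that, on $\partial U$,
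\[
f_T(x)\ \simeq\ x\,\bigl(e^{-iF(x)}-1\bigr)\ \simeq\ x\prod_{k}\bigl(F(x)-2\pi k\bigr),
\]
where $\simeq$ denotes homotopy without zeros and $k$ runs over a finite set. The degree of a product of complex-valued maps is the sum of their degrees, so the formula follows. The factor $x$ accounts for the difference between the two cases. The tools are classical: dividing out zeros is the usual proof of the argument principle, and Lemma~\ref{lem:h} uses the standard retraction of the space of pairs of distinct points of the plane onto a circle. Our contribution is the observation that they suffice.

The same homotopy gives the twist theorem \cite[Theorem~4.2]{Gid} directly, without the degrees $\mydeg$. We state that theorem under the hypothesis used in its original proof, namely that no orbit starting in the annulus meets the origin. The printed statement asks this only on the boundary of the annulus, which is not enough in general (Remark~\ref{rem:hyp}).

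Section~\ref{sec:setting} recalls the setting and the facts about degree that we use. The formula is proved in Section~\ref{sec:formula}, and the twist theorem in Section~\ref{sec:twist}.

\section{Rotation and degree in polar-like coordinates}\label{sec:setting}

We identify $\R^2$ with $\C$, set $\C^*=\C\setminus\{0\}$, and write $\I$ for the map $x\mapsto x$. For continuous maps $g_0,g_1\colon K\to\C^*$, the notation $g_0\simeq g_1$ means that they are homotopic in $\C^*$. Products of maps are pointwise, and they respect $\simeq$. The definitions below are those of \cite[Section~2]{Gid}.

\subsection{Polar-like coordinates}

Let $\Hs=\R\times(0,+\infty)$.

\begin{defin}
\emph{Polar-like coordinates} are given by a continuous map $\Psi\colon\overline{\Hs}\to\C$ such that $\Psi(\theta,r)$ is $2\pi$-periodic in $\theta$, vanishes for $r=0$, maps $[0,2\pi)\times(0,+\infty)$ bijectively onto $\C^*$, and is an orientation-preserving local homeomorphism on $\Hs$.
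\end{defin}

The standard example is $(\theta,r)\mapsto re^{-i\theta}$, whose Jacobian is $r$. We compare any $\Psi$ with it through the bijection
\[
h\colon\C\to\C,\qquad h(re^{-i\theta})=\Psi(\theta,r).
\]
This map fixes $0$ and restricts to an orientation-preserving homeomorphism of $\C^*$. It is also continuous at $0$, because $\Psi$ is uniformly continuous on $[0,2\pi]\times[0,1]$. The following lemma is trivial in standard coordinates, where $h=\I$.

\begin{lemma}\label{lem:h}
If $a,b\colon K\to\C$ are continuous and $a-b$ has no zeros, then $h(a)-h(b)\simeq a-b$.
\end{lemma}

\begin{proof}
Since $h$ preserves orientation near $1$, for some $\epsilon>0$ the loop $\gamma(z)=h(1+\epsilon z)-h(1)$, $|z|=1$, has winding number $1$ around $0$. It is therefore homotopic in $\C^*$ to $z\mapsto z$. Set $u=(a-b)/|a-b|$ and, for $\lambda\in[0,1]$,
\[
p_\lambda=(1-\lambda)b+\lambda,\qquad q_\lambda=\bigl((1-\lambda)|a-b|+\lambda\epsilon\bigr)u .
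\]
As $q_\lambda\neq0$ and $h$ is injective, $h(p_\lambda+q_\lambda)-h(p_\lambda)$ never vanishes. Comparing $\lambda=0$ with $\lambda=1$ gives $h(a)-h(b)\simeq\gamma\circ u\simeq u\simeq a-b$.
\end{proof}

\subsection{Evolution maps and rotation}

An \emph{evolution map} on $\Omega\subseteq\C$ is a continuous map $\phi\colon[0,T]\times\Omega\to\C$ with $\phi(0,\cdot)=\I$. We put $\phi_T=\phi(T,\cdot)$ and $f_T=\phi_T-\I$. Let $\Null$ be the set of those $x\in\Omega$ for which $\phi(\cdot,x)$ vanishes at some time.

Since $\Psi\colon\Hs\to\C^*$ is a covering, over $\Omega\setminus\Null$ the map $\phi$ has a unique continuous lift $\Phi$ with $\Phi(0,y)=y$ and $\Psi(\Phi(t,y))=\phi(t,\Psi(y))$. By uniqueness, $F_T(y)=\Phi(T,y)-y$ is $2\pi$-periodic in $\theta$. Hence $F_T=F\circ\Psi$ for a continuous function $F=\alpha+i\beta\colon\Omega\setminus\Null\to\C$, with $\alpha,\beta$ real. For $x=\Psi(\theta,r)$ we then have
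\begin{equation}\label{eq:lift}
\phi_T(x)=\Psi\bigl(\theta+\alpha(x),\,r+\beta(x)\bigr),\qquad r+\beta(x)>0 .
\end{equation}
The number $\alpha(x)/2\pi$ is the \emph{rotation} of $x$. Thus $x$ is a fixed point of $\phi_T$ if and only if $F(x)=2\pi k$ for some $k\in\Z$, and $k$ is then its rotation.

For a nonempty compact set $K\subseteq\Omega\setminus\Null$, consider the vertical strip and the finite set
\[
S_K=\{w\in\C:\operatorname{Re}w\in\conv\alpha(K)\},\qquad
\Sigma(K)=\{k\in\Z:2\pi k\in S_K\}.
\]
The latter is the set $\Sigma(F_T,K)$ of \cite{Gid}. The strip is convex and contains $F(K)$, so $F|_K$ contracts linearly to a constant within $S_K$. Consequently,
\begin{equation}\label{eq:strip}
Q\circ F\simeq1\ \text{ on $K$,}\qquad\text{for every continuous $Q\colon S_K\to\C^*$.}
\end{equation}

\subsection{Degrees of boundary maps}

Let $U\subset\C$ be open and bounded, and let $g\colon\partial U\to\C^*$ be continuous. All continuous extensions of $g$ to $\overline U$ have the same Brouwer degree at $0$, which we denote by $\deg(g,U,0)$. We use three textbook properties \cite{Deim,Kras}.
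\begin{itemize}
\item[(D1)] The degree is invariant under $\simeq$. Moreover, $\deg(\I,U,0)$ equals $1$ if $0\in U$, and $0$ if $0\notin\overline U$.
\item[(D2)] If $V\subseteq U$ is open and $g\colon\overline U\setminus V\to\C^*$ is continuous, then $\deg(g,U,0)=\deg(g,V,0)$.
\item[(D3)] $\deg(g_1g_2,U,0)=\deg(g_1,U,0)+\deg(g_2,U,0)$.
\end{itemize}
For completeness, we recall why (D3) holds. On a polygonal region, the degree is the increment of the argument along the positively oriented boundary, divided by $2\pi$, and arguments add under multiplication. For general $U$, extend $g_1,g_2$ to $\overline U$, and tile the plane by regular hexagons so small that the closed tiles containing a zero of $g_1g_2$ lie in $U$. By (D2), we may replace $U$ with the interior of the union of these tiles, which is polygonal.

Finally, let $\partial U\subseteq\Omega\setminus\Null$ and $\nu_k=(2\pi k,0)$. In \cite[Definition~2.5]{Gid}, $\mydeg(F_T,U,\nu_k)$ is defined as Brouwer's degree on $U$, at the value $\nu_k$, of a continuous extension of $F|_{\partial U}$. In our notation,
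\begin{equation}\label{eq:mydeg}
\mydeg(F_T,U,\nu_k)=\deg(F-2\pi k,U,0).
\end{equation}

\section{A factorization of the displacement map}\label{sec:formula}

Formula \eqref{eq:formula} below is \cite[Theorem~3.1]{Gid}. The assumption that $f_T$ has no zeros on $\partial U$ is implicit there, since otherwise its degree is undefined.

\begin{theorem}\label{th:degree}
Let $U\subset\C$ be nonempty, open and bounded, and let $\phi$ be an evolution map on a set containing $\partial U$. Suppose that $\Null\cap\partial U=\emptyset$ and $0\notin f_T(\partial U)$. Then, on $\partial U$,
\begin{equation}\label{eq:factor}
f_T\ \simeq\ \I\cdot\prod_{k\in\Sigma(\partial U)}(F-2\pi k),
\end{equation}
where an empty product equals $1$. Consequently,
\begin{equation}\label{eq:formula}
\deg(f_T,U,0)=\sum_{k\in\Sigma(\partial U)}\mydeg(F_T,U,\nu_k)+
\begin{cases}1&\text{if $0\in U$,}\\ 0&\text{if $0\notin\overline U$.}\end{cases}
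\end{equation}
\end{theorem}

\begin{proof}
All maps are considered on $\partial U$. By assumption, $0\notin\partial U$ and $F$ takes no value in $2\pi\Z$. For $x=\Psi(\theta,r)\in\partial U$, using \eqref{eq:lift}, put
\[
b=h^{-1}(x)=re^{-i\theta},\qquad a=h^{-1}(\phi_T(x))=(r+\beta)e^{-i(\theta+\alpha)} .
\]
These are continuous functions of $x$, with $a\neq b$ and $b\neq0$. Lemma~\ref{lem:h}, applied to the pairs $(a,b)$ and $(b,0)$, gives $f_T\simeq a-b$ and $\I\simeq b$. Therefore
\[
f_T\ \simeq\ b\cdot(a/b-1)\ \simeq\ \I\cdot\bigl((1+\beta/r)e^{-i\alpha}-1\bigr).
\]

Next, let $\rho_\lambda=(1-\lambda)(1+\beta/r)+\lambda e^{\beta}$ for $\lambda\in[0,1]$. Then $\rho_\lambda>0$, and $\rho_\lambda-1$ has the sign of $\beta$. So $\rho_\lambda e^{-i\alpha}=1$ would force $\beta=0$ and $\alpha\in2\pi\Z$, which is excluded. Hence
\[
(1+\beta/r)e^{-i\alpha}-1\ \simeq\ e^{\beta-i\alpha}-1=e^{-iF}-1 .
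\]

The zeros of the entire function $e^{-iw}-1$ are the points of $2\pi\Z$, and they are simple. Dividing out those that lie in the strip $S_{\partial U}$, we get
\[
e^{-iw}-1=Q(w)\prod_{k\in\Sigma(\partial U)}(w-2\pi k),
\]
where $Q$ is entire and has no zeros in $S_{\partial U}$. Substitute $w=F$. Since $Q\circ F\simeq1$ by \eqref{eq:strip}, the last three displays prove \eqref{eq:factor}. Taking degrees, by (D1), (D3) and \eqref{eq:mydeg}, yields \eqref{eq:formula}.
\end{proof}

\section{Fixed points under a twist condition}\label{sec:twist}

Let $\Uin,\Uout$ be bounded open sets with $0\in\Uin$ and $\overline{\Uin}\subset\Uout$. The generalized annulus $A=\overline{\Uout}\setminus\Uin$ contains both $\partial\Uin$ and $\partial\Uout$.

\begin{theorem}[{cf.~\cite[Theorem~4.2]{Gid}}]\label{th:twist}
Let $\phi$ be an evolution map on $A$ with $\Null\cap A=\emptyset$, and suppose that
\begin{equation}\label{eq:twist}
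\Sigma(\partial\Uin)\cap\Sigma(\partial\Uout)=\emptyset .
\end{equation}
Let $V$ be either $\Uin$ or $\Uout$. If $\deg(f_T,V,0)$ is defined and differs from $1$, then $\phi_T$ has a fixed point in $A$ whose rotation belongs to $\Sigma(\partial V)$.
\end{theorem}

\begin{proof}
Let $W$ be the other one of the two sets, and put $P(w)=\prod_{k\in\Sigma(\partial V)}(w-2\pi k)$. If there is no such fixed point, then $g=\I\cdot(P\circ F)$ has no zeros in $A$. On $\partial V$ we have $g\simeq f_T$, by \eqref{eq:factor}. By \eqref{eq:twist}, $P$ has no zeros in $S_{\partial W}$, so on $\partial W$ we have $g\simeq\I$, by \eqref{eq:strip}. Now (D1) and (D2) give
\[
\deg(f_T,V,0)=\deg(g,V,0)=\deg(g,W,0)=\deg(\I,W,0)=1,
\]
a contradiction.
\end{proof}

If both degrees differ from $1$, we obtain two fixed points with different rotations.

\begin{remark}\label{rem:hyp}
The statement in \cite{Gid} assumes only $\Null\cap\partial A=\emptyset$, although its proof uses $F$ on all of $A$. The weaker assumption is not sufficient. Take standard coordinates, $T=1$, the disks $\Uin,\Uout$ of radii $1$ and $2$ centred at $0$, and
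\[
\phi(t,x)=(2-|x|)\,x+(|x|-1)\,e^{-2\pi it}x+t/2,\qquad x\in A .
\]
The orbits starting on the inner and outer circles are $x+t/2$ and $e^{-2\pi it}x+t/2$, and they avoid the origin. Their rotations lie within $1/4$ of $0$ and of $1$, respectively, so \eqref{eq:twist} holds. Yet $f_T\equiv1/2$, so both degrees vanish and there is no fixed point.

The two assumptions do agree when each $\phi(t,\cdot)$ is defined and injective on $\overline{\Uout}$, as for differential equations with existence and uniqueness of solutions. Indeed, $\Null\cap\partial A=\emptyset$ gives $\deg(\phi(t,\cdot),\Uin,0)=1$ by (D1). So $\phi(t,\cdot)$ has a zero in $\Uin$, and by injectivity it has none in $A$.
\end{remark}

\end{document}
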